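\documentclass{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\cat}{\operatorname{cat}}
\newcommand{\Cat}{\operatorname{Cat}}
\newcommand{\cupl}{\operatorname{cup}_2}
\newcommand{\N}{\mathcal N}

\begin{document}

\title[L-S category of $Spin(10)$ and $SO(n)$]
{On the Lusternik-Schnirelmann category of $Spin(10)$ and of higher
  spinor and rotation groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that the L-S category of $Spin(10)$ is $9$, and we determine
  those of $Spin(11)$ and $Spin(12)$ to within one.
  We also show that the L-S category of $SO(n)$ is asymptotically at
  least twice its mod $2$ cup-length.
\end{abstract}

\maketitle

\section{Introduction}

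For a space $X$, we write $\cat X \leq m$ if $m+1$ open sets, each
contractible in $X$, suffice to cover $X$.
The strong category $\Cat X$ is the least length of a
cone-decomposition of a space homotopy equivalent to $X$.
Denoting the mod 2 cup-length by $\cupl X$, we have
\begin{equation*}
  \cupl X \leq \cat X \leq \Cat X.
\end{equation*}

Singhof \cite{singhof} proved $\cat(SU(n)) = n-1$ and Schweitzer
\cite{sch} proved $\cat(Sp(2)) = 3$, which settles $Spin(n)$ for
$n \leq 6$.
Iwase, Mimura and Nishimoto \cite{imn1} obtained $\cat(Spin(7)) = 5$ and
$\cat(Spin(8)) = 6$, and Iwase and Kono \cite{ik} obtained
$\cat(Spin(9)) = 8$.
To our knowledge no further value for a spinor group is known.
For the rotation groups, $\cat(SO(n)) = \cupl(SO(n))$ holds for
$n \leq 10$ by \cite{js}, \cite{imn2} and \cite{ikm}.

Our first purpose is to treat the next three spinor groups, whose mod 2
cup-lengths are $7$, $9$ and $10$.

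\begin{thm}
  \label{thm:main}
  We have $\cat(Spin(10)) = 9$. Moreover
  \begin{equation*}
    10 \leq \cat(Spin(11)) \leq 11, \qquad
    11 \leq \cat(Spin(12)) \leq 12.
  \end{equation*}
\end{thm}

By Clapp and Puppe \cite{cp}, $\Cat X = \cat X$ for a $(p-1)$-connected
complex, $p \geq 2$, of dimension at most $(2\cat X+1)p-3$.
Taking $p = 3$, we get the following.

\begin{cor}
  We have $\Cat(Spin(10)) = 9$.
\end{cor}

The lower bound for $Spin(10)$ belongs to an infinite family, in which
the gap between category and cup-length grows linearly.

\begin{thm}
  \label{thm:gap}
  Let $q \geq 4$ be a power of $2$ and let $2q < n \leq 5q/2$. Then
  $\cat(Spin(n)) \geq \cupl(Spin(n)) + \lceil q/3 \rceil$.
\end{thm}

For the rotation groups the gap is much larger.
Recall that $\cupl(SO(n)) = \sum_{0<j<n} 2^{\nu(j)} =
\frac12 n\log_2 n + O(n)$, where $\nu$ is the 2-adic valuation.

\begin{thm}
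  \label{thm:so}
  We have $\cat(SO(n)) \geq n\log_2 n - O(n\log\log n)$.
  In particular the equality $\cat(SO(n)) = \cupl(SO(n))$ fails for
  every sufficiently large $n$.
  It fails for $n = 73730$.
\end{thm}

We do not decide between the two values for $Spin(11)$ and $Spin(12)$;
Hunziker and Sepanski \cite{hs} predict $11$ for the former.
Nor do we compute weak categories.
Iwase \cite{iwase} conjectures that $\cat(SO(n))$ is the maximum of the
cup-lengths over all multiplicative cohomology theories.
Theorem \ref{thm:so} disproves the mod 2 form of this statement, which
is the form verified for $n \leq 10$, but leaves the general form open.

The closest earlier work is \cite{ik}.
From it we take the use of $Sq^4$ for the lower bound, and the idea of
killing a higher Hopf invariant by the vanishing of a homotopy group.
The use of the subgroup $SU(k)$ follows \cite{imn1}, \cite{imn2} and
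\cite{ikm}.
The monoid of Section 2, which allows such an argument to be repeated
cell after cell, combines Singhof's covering by omitted eigenvalues with
the state-space realizations of linear systems theory.
Theorem \ref{thm:so} extends to many factors the Brown-Peterson
obstruction to axial maps used by Davis \cite{davis1}; see also
\cite{davis2}.

In Section 2 we construct the monoid and a criterion for upper bounds.
Section 3 supplies the homotopy groups which the criterion requires, and
Section 4 applies it.
Theorems \ref{thm:main} and \ref{thm:gap} are proved in Section 5, and
Theorem \ref{thm:so} in Section 6.

\section{A filtered monoid over $SU(k)$}

Let $k \geq 2$ and write $H_*(SU(k);\mathbb Z) =
\Lambda(\xi_3,\xi_5,\dots,\xi_{2k-1})$.
The \emph{length} of a monomial is its number of factors; a monomial of
length $j$ has degree at least $j(j+2)$.
Put $\delta(\lambda) = {\rm diag}(\lambda,1,\dots,1)$ and
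\begin{equation*}
  \tilde U = \{ (g,\theta) \in U(k)\times\mathbb R \; | \;
  \det g = e^{i\theta} \} \simeq SU(k).
\end{equation*}
Let $R_1 \subset \tilde U$ consist of the elements
$(e^{i\theta\Pi},\theta)$, where $\Pi$ is an orthogonal projection of rank
one and $0 \leq \theta \leq 2\pi$.
Let $R_m$ be the set of products of $m$ elements of $R_1$, with
$R_0 = \{1\}$.

\begin{lem}
  \label{lem:R}
  $R_m$ is simply connected, and $H_*(R_m)$ maps isomorphically onto
  the span of the monomials of length at most $m$.
\end{lem}
\begin{proof}
  The projection $\rho : \tilde U \to U(k)/\delta(U(1)) \cong SU(k)$ is a
  homotopy equivalence.
  By \cite[Chapter IV, \S2]{st}, $\rho(R_m)$ is the union of the normal
  cells with at most $m$ factors, and these cells carry the monomials of
  length at most $m$.
  Both $R_m$ and $\rho(R_m)$ are compact polyhedra, being subanalytic.
  By the Vietoris theorem \cite{smale}, it suffices to show that the
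  fibres of $R_m \to \rho(R_m)$ are closed intervals.

  For $\tilde g = (g,\theta)$, list all real arguments of the eigenvalues
  of $g$, with multiplicity, as a nondecreasing sequence
  $(\varphi_j)_{j \in \mathbb Z}$.
  Then $\varphi_{j+k} = \varphi_j + 2\pi$, and we fix the numbering by
  $\varphi_1+\cdots+\varphi_k = \theta$.
  Along a line $t \mapsto \tilde g\,(e^{it\Pi},t)$ every $\varphi_j$ is
  nondecreasing, and at $t = 2\pi$ it reaches $\varphi_{j+1}(\tilde g)$.
  This gives the inclusion $\subset$ in
  \begin{equation*}
    R_m = \{ \tilde g \; | \; \varphi_1 \geq 0 \geq \varphi_{k-m} \}.
  \end{equation*}
  Conversely, let $\tilde g$ satisfy these inequalities.
  If $\varphi_0 \leq 0$, which is automatic for $m \leq k$, then
  $\varphi_1,\dots,\varphi_k$ lie in $[0,2\pi]$ and at most $m$ of them
  are nonzero, so the spectral decomposition shows $\tilde g \in R_m$.
  If $\varphi_0 > 0$, divide by $(1,2\pi) \in R_1$ and use induction on
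  $m$.
  The fibres of $\rho$ are lines of the above kind, so they meet $R_m$ in
  intervals.
\end{proof}

We say that a polynomial $k \times k$ matrix has \emph{order at most $m$}
if it can be written as
\begin{equation*}
  A(z) = 1 + zC(1-zJ)^{-1}D
\end{equation*}
with $J$ a nilpotent complex $m \times m$ matrix.
Then $A(0) = 1$, and $\det A(z) = \det(1-zJ+zDC)$ has degree at most $m$.
Orders are subadditive, since $AA'$ is given by the matrices
\begin{equation*}
  \begin{pmatrix} C & C' \end{pmatrix}, \quad
  \begin{pmatrix} J & DC' \\ 0 & J' \end{pmatrix}, \quad
  \begin{pmatrix} D \\ D' \end{pmatrix}.
\end{equation*}
Let $\N_m$ be the space of triples $(A,g,\theta)$ such that
$(g,\theta) \in R_m$, the order of $A$ is at most $m$, and $A(1) = g$.
Then $\N = \bigcup \N_m$ is a monoid with
$\N_m\N_{m'} \subset \N_{m+m'}$.

\begin{lem}
  \label{lem:N}
  The projection $\N_m \to R_m$ is a homotopy equivalence.
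\end{lem}
\begin{proof}
  On $R_m$ the rank of $g-1$ is at most $m$, so $A = 1+z(g-1)$ defines a
  section.
  For $0 \leq \tau \leq 1$ put
  \begin{equation*}
    A_\tau(z) = 1 + zC(1-z\tau J)^{-1}(1-\tau J)(1-J)^{-1}D.
  \end{equation*}
  Its coefficients are linear combinations of the coefficients $CJ^iD$
  of $A$, with weights polynomial in $\tau$.
  Hence it depends only on $(A,\tau)$, and continuously.
  It has order at most $m$, and $A_\tau(1) = g$, $A_1 = A$,
  $A_0 = 1+z(g-1)$.
\end{proof}

Now let $G = Spin(n)$ with $n = 2k$ or $2k+1$, and let $X \simeq G$ be its
complexification.
The standard homomorphism $U(k) \to Spin^c(n)$ is compatible with the
determinant characters.
Therefore $GL_k(\mathbb C)$ acts on $X$ by
\begin{equation*}
  g * x = g\,x\,\delta(\det g)^{-1}.
\end{equation*}
Let $CX = X \times [0,\infty)/X \times 0$ be the open cone with the coarse
topology, in which the sets of height less than $\varepsilon$ form a
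neighbourhood basis of the apex.
The monoid of all $k \times k$ matrices acts continuously on $CX$:
an invertible $A$ sends $(x,u)$ to $(A*x,|\det A|u)$, and a singular one
sends everything to the apex.

Fix a large integer $r$, and arcs $\gamma_0,\dots,\gamma_r$ from $0$ to
$1$ in $\mathbb C$ with disjoint interiors.
Let $Y_m$ be the space of tuples $(x,c_0,\dots,c_r)$, where $x \in X$, each
$c_t$ is a path in $CX$ from $(1,1)$ to $(x,1)$, and at most $m$ of these
paths meet the apex.
We let $(A,g,\theta) \in \N$ act on $Y = \bigcup Y_m$ by
\begin{equation*}
  x \longmapsto g*x, \qquad c_t(s) \longmapsto A(\gamma_t(s))\,c_t(s).
\end{equation*}
On $\N_j$ the polynomial $\det A$ vanishes on at most $j$ of the arcs.
Hence
\begin{equation*}
  \N_j Y_m \subset Y_{j+m}.
\end{equation*}
The projection $p : Y_m \to X$ is a fibration, since paths in $X$ can be
lifted by concatenation.
We denote its fibre by $\Phi_m$.

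\begin{lem}
  \label{lem:Y}
  Let $1 \leq m \leq r$.
  \begin{enumerate}
  \item If $Y_m \to X$ has a section, then $\cat G \leq m$.
  \item The inclusion $\Phi_{m-1} \to \Phi_m$ is null-homotopic.
  \item $\Phi_m$ is weakly equivalent to a wedge of spaces
    $\Sigma^m(\Omega G)^{\wedge j}$ with $j \geq m+1$.
  \end{enumerate}
\end{lem}
\begin{proof}
  (1) The open sets on which $c_t$ avoids the apex, for
  $t = 0,\dots,m$, cover $X$ and are contractible in $X$.

  (2) The loop space $L$ of $CX$ is contractible.
  Contract the coordinates $c_t \in L$ to the constant loop one at a
  time.

  (3) The loops avoiding the apex form an open subset
  $L_0 \simeq \Omega G$ of $L$.
  The space $\Phi_m$ is covered by the open sets $\prod_t L^{(t)}$, in which
  at most $m$ factors are $L$ and the others are $L_0$.
  This cover is closed under intersection.
  So $\Phi_m$ is weakly equivalent to the corresponding union of products
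  of $C\Omega G$ and $\Omega G$, which is a wedge of the stated form by
  Porter's theorem \cite{porter}.
\end{proof}

Consider the principal $\tilde U$-bundle
$\tilde G = \tilde U \times_{SU(k)} G$ over $B = SU(k)\backslash G$.
The map $\pi : \tilde G \to X$ given by $[(g,\theta),x] \mapsto g*x$ is an
equivariant homotopy equivalence of the underlying spaces.
We replace $B$ by an equivalent finite complex with one $0$-cell and all
other cells of dimension at least $3$.
We also replace each $\N_m$ by the realization of its singular complex,
so that the inclusions below are cofibrations.

Let $E \subset \tilde G$ be the part over a subcomplex $B'$.
A \emph{model} over $B'$ consists of the following data:
\begin{itemize}
\item a weight $w(e) \geq 0$ for each cell $e$ of $B'$, zero on the
  $0$-cell;
\item an $\N$-space $Z$, built from $\N$ by attaching one free cell
  $\N \times D^d$ for each further cell $e^d$, along a map
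  $S^{d-1} \to Z_{w(e^d)}$, where $Z_m$ is the union of the pieces
  $\N_{m-w(e)} \times D^{\dim e}$ and $\N_j = \emptyset$ for $j<0$;
\item an equivariant weak equivalence $h : Z \to E$, which restricts to
  one over each stage of the construction;
\item an equivariant map $f : Z \to Y$ with $f(Z_m) \subset Y_m$ and
  $pf = \pi h$.
\end{itemize}
Over the $0$-cell we take $Z = \N$, with $f$ the orbit of the constant
paths.
By Lemmas \ref{lem:R} and \ref{lem:N}, each $Z_m$ is simply connected, and
$H_*(Z,Z_m)$ is assembled by exact sequences from the classes
\begin{equation}
  \label{eq:classes}
  e \times \xi \quad \text{with} \quad w(e) + {\rm length}(\xi) > m,
\end{equation}
where $\xi$ runs over the monomials.

\begin{prop}
  \label{prop:model}
  Let $Z$ be a model over $B'$, and let $e^d$ be a cell attached to $B'$.
  Let $\alpha \in \pi_{d-1}(Z) = \pi_{d-1}(E)$ be the boundary of a lift of
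  its characteristic map. Suppose that either
  \begin{enumerate}
  \item[(a)] $\alpha$ comes from $Z_{w-1}$, or
  \item[(b)] $\alpha$ comes from $Z_w$ and $\pi_{d-1}(\Phi_w) = 0$.
  \end{enumerate}
  Then the model extends over $e^d$ with $w(e^d) = w$.
  If there is a model over $B$ with all weights at most $w$, then
  $\cat G \leq w+k-1$.
\end{prop}
\begin{proof}
  Attach $\N \times D^d$ along a representative of $\alpha$ as in (a) or
  (b).
  The lifted characteristic map extends $h$ over $D^d$, hence
  equivariantly over $\N \times D^d$.
  The result is a weak equivalence because $\N \to \tilde U$ is one.
  The obstruction to extending $f$ to a map $D^d \to Y_w$ covering $\pi h$
  lies in $\pi_{d-1}(\Phi_w)$.
  It vanishes by Lemma \ref{lem:Y} (2) in case (a), and by hypothesis in
  case (b).
  Now extend $f$ equivariantly.

  For a model over $B$ and $m = w+k-1$ there are no classes
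  (\ref{eq:classes}).
  So $\pi h : Z_m \to X$ is a weak equivalence.
  It factors through $Y_m$, and Lemma \ref{lem:Y} (1) applies.
\end{proof}

\section{The homotopy groups of $\Phi_m$}

In this section $G = Spin(n)$ with $n \geq 10$.
By Bott \cite{bott}, $\Omega G$ has only even-dimensional cells, and
$H^2(\Omega G)$ and $H^4(\Omega G)$ have rank one.
Let $x$ generate $H^2(\Omega G)$.
On Bott's generating variety, the complex quadric of dimension $n-2$, it
restricts to the hyperplane class up to sign.
This quadric contains a linear $\mathbb CP^4$ and has degree $2$.
Hence
\begin{equation}
  \label{eq:powers}
  x^4 \not\equiv 0 \bmod 2, \qquad x^3 \not\equiv 0 \bmod 3, \qquad
  x^5 \not\equiv 0 \bmod 5.
\end{equation}

We call a graded module over a connected algebra \emph{free through
degree $s$} if its ${\rm Tor}_1$ with the ground field vanishes in degrees
$\leq s$.
This property is preserved by extensions.
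Let $\Gamma$ be the divided power Hopf algebra over a field, with basis
$\gamma_i$ of degree $i$, and put $\Delta_m = \Gamma/\Gamma_{>m}$.

\begin{lem}
  \label{lem:gamma}
  $\Delta_1^{\otimes j}$ is free through degree $\lceil j/2 \rceil$.
\end{lem}
\begin{proof}
  In $\Delta_m \otimes \Delta_1$ the element $1 \otimes 1$ generates a copy
  of $\Delta_{m+1}$.
  The quotient is $\Sigma\Delta_{m-1}$, generated by $1 \otimes \gamma_1$.
  So $\Delta_1^{\otimes j}$ has a filtration with quotients
  $\Sigma^i\Delta_{j-2i}$, $i \leq j/2$.
  Such a quotient is free through degree $j-i$.
\end{proof}

\begin{lem}
  \label{lem:W}
  Let $W = \Sigma^{-2}\Sigma^\infty\Omega G$.
  If $1 \leq s \leq 4$ and $j \geq 2s$, then
  $\pi_{2s-1}(W^{\wedge j}) = 0$.
\end{lem}
\begin{proof}
  Fix a prime $p$, and put $V = H^*(W;\mathbb F_p)$ and
  $M = V^{\otimes j}$.
  These are modules over $\mathcal P = H^*(BP;\mathbb F_p)$, the Steenrod
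  algebra modulo the ideal generated by the Bockstein.
  It suffices to show that $M$ is free through degree $2s$.
  Indeed, as the cells are even-dimensional, minimal generators of $M$
  lift to a map from $W^{\wedge j}$ to a wedge of even suspensions of $BP$.
  This map is then a cohomology isomorphism in degrees $\leq 2s+1$, and
  the odd homotopy groups of $BP$ vanish.

  For $p \geq 7$ the algebra $\mathcal P$ is trivial in degrees $\leq 8$.
  For $p = 3,5$ it agrees in these degrees with $\Gamma$, regraded so that
  $\gamma_i = P^i$.
  By (\ref{eq:powers}), $V$ has a quotient $\Delta_1$ spanned by $x$ and
  $x^p$, with kernel in degrees $\geq 2$.
  So $M$ is filtered by modules $\Sigma^t\Delta_1^{\otimes(j-i)}$ with
  $t \geq 2i$.
  By Lemma \ref{lem:gamma} these are free over $\Gamma$ through degree
  $2i+(p-1)(j-i) \geq 2s$.

  Let $p = 2$, and halve all degrees.
  Then $\mathcal P$ becomes the Steenrod algebra $\mathcal A$, and we need
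  freeness through degree $s$.
  We have $V_0 = \langle x \rangle$ and $V_1 = \langle x^2 \rangle$.
  The Milnor primitive $Q$ of degree $3$ satisfies $Qx = x^4 \neq 0$ and
  $Qx^2 = 0$.
  In degrees $\leq 4$ we have $Q\mathcal A = \mathcal AQ$ and
  $\mathcal A/Q\mathcal A = \Gamma$.
  Moreover $Q$ is injective on $M_0 \oplus M_1$.
  Comparing $M$ with its minimal free cover, we see that it is enough to
  show that $M/QM$ is free over $\Gamma$ through degree $s$.

  Let $M'$ be spanned by the tensors with a factor in $V_{\geq 2}$.
  Let $M''$ be spanned by those with a factor in $V_{\geq 3}$ or two
  factors in $V_{\geq 2}$.
  Then $M \supset M' \supset M'' \supset QM$.
  We have $M/M' = \Delta_1^{\otimes j}$, and $M'/M''$ is a sum of copies of
  $\Sigma^2\Delta_1^{\otimes(j-1)}$.
  Both are free through degree $s$ by Lemma \ref{lem:gamma}.

  The module $M''/QM$ starts in degree $3$, so it remains to check, for
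  $s=4$, that $Sq^1$ is injective on this degree.
  We write $v^{(i)}$ for a factor $v$ in the $i$-th place, and omit the
  factors $x$.
  Suppose that $v_i \in V_3$ and
  \begin{equation*}
    Sq^1 \sum_i v_i^{(i)} = Q\sum_l b_l (x^2)^{(l)}
    = \sum_{i \neq l} b_l\,(x^4)^{(i)}(x^2)^{(l)}.
  \end{equation*}
  Comparing terms, we get $v_i = b_lx^4$ for all $i \neq l$.
  Since $j \geq 3$, all $b_l$ are equal.
  Thus $\sum v_i^{(i)}$ is a multiple of $Q(x^{\otimes j})$, as required.
\end{proof}

\begin{prop}
  \label{prop:fibre}
  We have $\pi_{d-1}(\Phi_w) = 0$ for
  \begin{equation*}
    (d,w) = (6,2),\ (10,2),\ (15,3),\ (16,4),\ (21,5),\ (31,7).
  \end{equation*}
\end{prop}
\begin{proof}
  By Lemma \ref{lem:Y} (3), $\Phi_w$ is $(3w+1)$-connected, which settles
  the first pair.
  In the other cases $d-1 \leq 6w+2$, so the group is stable.
  It is a sum of groups $\pi_{d-1-w-2j}(W^{\wedge j})$ with $j \geq w+1$.
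  For $j = w+1$ the degrees are $1,3,1,3,7$ respectively, and they drop by
  $2$ each time $j$ increases.
  Now apply Lemma \ref{lem:W}.
\end{proof}

\section{The cellular models of $Spin(10)$, $Spin(11)$ and $Spin(12)$}

The group $SU(k)$ is transitive on $S^{2k-1}$, so that
$Spin(2k)/SU(k) = Spin(2k-1)/SU(k-1)$.
The group $Spin(9)$ is transitive on the sphere $S^{15}$ of its spin
representation, and $SU(4)$ lies in a stabilizer $Spin(7)$.
Thus we have fibre bundles
\begin{gather*}
  S^6 \longrightarrow Spin(10)/SU(5) \longrightarrow S^{15}, \\
  Spin(10)/SU(5) \longrightarrow Spin(11)/SU(5) = Spin(12)/SU(6)
  \longrightarrow S^{10}.
\end{gather*}
So we may take $B = e^0 \cup e^6 \cup e^{15} \cup e^{21}$ for $n = 10$, and
\begin{equation*}
  B = e^0 \cup e^6 \cup e^{10} \cup e^{15} \cup e^{16} \cup e^{21} \cup
  e^{25} \cup e^{31}
\end{equation*}
for $n = 11, 12$.

\begin{prop}
  \label{prop:upper}
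  We have $\cat(Spin(10)) \leq 9$, $\cat(Spin(11)) \leq 11$ and
  $\cat(Spin(12)) \leq 12$.
\end{prop}
\begin{proof}
  We build a model cell by cell, in order of dimension, with the weights
  $w$ below.
  For $n = 10$ the cells which do not occur are ignored.
  \begin{equation*}
    \begin{array}{c|ccccccc}
      d & 6 & 10 & 15 & 16 & 21 & 25 & 31 \\
      \hline
      w & 2 & 2 & 3 & 4 & 5 & 6 & 7 \\
      m & 2 & 2 & 3 & 4 & 5 & 5 & 7
    \end{array}
  \end{equation*}
  We claim that the class $\alpha$ of $e^d$ comes from $Z_m$, where $Z$ is
  the model over the earlier cells.
  Granting this, Proposition \ref{prop:model} applies, by (a) for $d = 25$
  and by (b) and Proposition \ref{prop:fibre} otherwise.
  It gives the bounds $5+4$, $7+4$ and $7+5$.

  Monomials of length $1,2,3,4$ have degrees at least $3,8,15,24$.
  It follows that the only classes (\ref{eq:classes}) of dimension at most
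  $d-1$ are
  \begin{equation*}
    \begin{array}{ll}
      e^6 \times \xi_3 & (d = 10), \\
      e^6 \times \xi_3\xi_5 & (d = 15), \\
      e^{16} \times \xi_3\xi_5, \quad e^{21} \times \xi_3 & (d = 25).
    \end{array}
  \end{equation*}
  In the other cases $\pi_{d-1}(Z,Z_m) = 0$ and the claim holds.
  In these three cases the listed classes have dimension exactly $d-1$,
  so $\pi_{d-1}(Z,Z_m) = H_{d-1}(Z,Z_m)$.
  Let $\sigma \in H_{d-1}(E)$ be the Hurewicz image of $\alpha$, and write
  $E^c$ for the part of $E$ over the $c$-skeleton.
  It suffices to show that $\sigma$ comes from $E^0$ for $d = 10,15$, and
  from $E^{15}$ for $d = 25$, since none of the listed classes lies over
  these skeleta.

  We descend one cell at a time.
  Suppose that $\sigma$ comes from $\sigma' \in H_{d-1}(E^c)$, and consider
  the image of $\sigma'$ in
  \begin{equation*}
    H_{d-1}(E^c,E^{c-1}) = H_{d-1-c}(SU(k)).
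  \end{equation*}
  For $(d,c) = (15,10)$ this group is zero.
  For $(d,c) = (10,6)$, $(15,6)$, $(25,21)$, $(25,16)$ it is infinite
  cyclic, generated by $e^c \times \xi_3\xi$ with $\xi = 1$ or $\xi_5$.
  Let $v \in H^{d-4}(E^c)$ be the image of the relative class dual to
  $e^c \times \xi$.
  It extends over $E$: either $E^c = E$, or $H^{d-3}(E,E^c)$ is
  $H^2(SU(k))$ or $H^1(SU(k))$, which is zero.
  Let $u$ generate $H^3(E) = H^3(SU(k))$.
  The coefficient of $e^c \times \xi_3\xi$ in $\sigma'$ is
  $\pm\langle uv,\sigma \rangle$, and this vanishes because $\sigma$ is
  spherical.
  Hence $\sigma$ comes from $E^{c-1}$, and the claim follows.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:gap}}

Coefficients in this section are in $\mathbb F_2$.
Let $q \geq 4$ be a power of $2$, let $2q < n \leq 3q$, and embed
$G = Spin(n)$ in $\hat G = Spin(\hat n)$ with $\hat n$ very large.
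We recall the following facts, valid in the degrees that concern us; see
\cite{st} and \cite{ikt}.

The ring $H^*(SO(\hat n))$ is polynomial on classes $x_j$ with $j$ odd.
We put $x_{2j} = x_j^2$.
Steenrod operations act on $x_j$ as they do on
$t^j \in H^*(\mathbb RP^\infty)$.
The restriction to $SO(n)$ is onto, and its kernel
$H^*(SO(\hat n),SO(n))$ is the ideal generated by the $x_j$ with
$j \geq n$.
For $j \geq n$, let $\bar x_j \in H^j(\hat G,G)$ be the image of $x_j$.
These classes obey the same formulas for Steenrod operations, and
$\bar x_ix_j = x_i\bar x_j$ for $i,j \geq n$.

We have $H^*(\hat G) = \mathbb F_2[x_3,x_5,\dots]$, in which $x_j = 0$ when
$j$ is a power of $2$.
Let $\lambda(b)$ be the number of factors of a monomial $b$ in these
generators.
Steenrod operations do not decrease $\lambda$.
Let $a$ be the product of the $x_j$ with $j < n$ not a power of $2$, and
put $\ell = \lambda(a)$.
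Then $\cupl G = \ell+1$.
Finally, let $K$ be the kernel of $H^*(\hat G,G) \to H^*(\hat G)$.

\begin{lem}
  \label{lem:top}
  The class $\bar x_{4q}a$ is not a sum of Steenrod operations of
  positive degree applied to elements of $K$.
\end{lem}
\begin{proof}
  The class $x_1^{4q-1}a = x_1x_2\cdots x_{n-1}$ restricts to the top class
  of $SO(n)$.
  So $x_{4q}a$ is not divisible by $x_1$ within
  $H^*(SO(\hat n),SO(n))$, and the Gysin sequence gives
  $\bar x_{4q}a \neq 0$.
  This class has degree $\dim G+1$.
  On the other hand, $K$ is the image of the coboundary from $H^*(G)$.
  Since $G$ is parallelizable, operations of positive degree into its top
  cohomology vanish.
\end{proof}

Suppose now that $\cat G < m$.
Cover $G$ by subcomplexes $U_1,\dots,U_m$ contractible in $G$.
Extend each contraction to a homotopy of the pair $(\hat G,G)$, from the
identity to a map $f_i$ with $f_i(U_i) = *$.
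For $c_i \in H^*(\hat G,*)$ we have $f_i^*c_i \in H^*(\hat G,U_i)$, and we
define
\begin{equation*}
  \mu(c_1 \otimes \cdots \otimes c_m) = f_1^*c_1 \cdots f_m^*c_m
  \in H^*(\hat G,G).
\end{equation*}
This map lifts the product and commutes with Steenrod operations.
It is $H^*(\hat G)$-linear in each variable.
If $c_i = x_j$ with $j \geq n$, then $f_i^*c_i$ is the restriction of
$\bar x_j$, so that
\begin{equation}
  \label{eq:rel}
  \mu(c_1 \otimes \cdots \otimes c_m) = \bar x_j \prod_{l \neq i} c_l.
\end{equation}

Let $b$ be a monomial with $\lambda(b) > m$, and split it into $m$
nonconstant factors.
By linearity a spare generator can be taken out of $\mu$ and exchanged
with the generator in any place.
These exchanges generate all permutations.
Hence the value of $\mu$ does not depend on the splitting, and we denote
it by $\mu(b)$.
For $\lambda(b) > m-q$ we put
\begin{equation*}
  D(b) = \bar x_{3q}b + \mu(x_{3q}b) \in K,
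\end{equation*}
and we extend $D$ linearly.
By (\ref{eq:rel}), $D(b) = 0$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\lambda(b) \geq m-1$;
\item[(ii)] $b = x_jb'$ with $j \geq n$ and $q+\lambda(b') \geq m-1$.
\end{enumerate}
We have $Sq^i\bar x_{3q} = 0$ for $0<i<q$ and
$Sq^q\bar x_{3q} = \bar x_{4q}$, while $x_{4q} = 0$ in $H^*(\hat G)$.
Therefore, if $\ell > m-q$,
\begin{equation}
  \label{eq:sq}
  Sq^qD(a) = \bar x_{4q}a + D(Sq^qa).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:gap}]
  Suppose that $\cat G < m = \ell+1+\lceil q/3 \rceil$.
  Then $\ell > m-q$.
  By (\ref{eq:sq}) and Lemma \ref{lem:top}, we reach a contradiction if
  $D(b) = 0$ for every monomial $b$ of $Sq^qa$.
  Note that $\lambda(b) \geq \ell$.
  Write $a = x_3^{q-1}a'$ and $b = x_3^eb'$, with $a'$ and $b'$ prime to
  $x_3$.

  If $b'$ does not divide $a'$, then $b$ is divisible by some $x_j$ with
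  $j = 2^ti$, where $i \geq 5$ is odd and $t \geq 0$ is minimal such that
  $j \geq n$.
  Either $t = 0$ or $j < 2n \leq 5q$, so $\lambda(x_j) = 2^t \leq q/2$.
  Since $q/2 \geq \lceil q/3 \rceil$, case (ii) applies.

  If $b'$ divides $a'$, comparison of degrees gives
  \begin{equation*}
    3e = 3(q-1)+q+\deg(a'/b') \geq 3(q-1)+q+3\lambda(a'/b').
  \end{equation*}
  Thus $\lambda(b) \geq \ell+q/3$, and case (i) applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  The upper bounds are Proposition \ref{prop:upper}.
  For $n = 10$, Theorem \ref{thm:gap} with $q = 4$ gives
  $\cat G \geq 7+2$.

  Let $n = 11$ or $12$, and put $y = 1$ or $y = x_{11}$ accordingly.
  We have $q = 4$, and $\ell = 8$ or $9$.
  Consider the monomials
  \begin{equation*}
    a = x_3^3x_5^3x_7x_9y, \qquad b_0 = x_3^3x_5x_7x_9y, \qquad
    c_0 = x_3x_5^5x_7x_9y.
  \end{equation*}
  Suppose that $\cat G < m = \ell+2$.
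  By (i) and (ii), $D(b) = 0$ if $\lambda(b) > \ell$.
  The same holds if $\lambda(b) = \ell$ and $b$ is divisible by some $x_j$
  with $j \geq n$ and $\lambda(x_j) \leq 2$.

  The terms of $Sq^4a$ with $\lambda = \ell$ arise from
  \begin{equation*}
    Sq^2x_3 = x_5, \quad Sq^2x_7 = x_9, \quad Sq^2x_{11} = x_{13}, \quad
    Sq^4x_5 = x_9, \quad Sq^4x_7 = x_{11}.
  \end{equation*}
  Applying $Sq^2$ to two of the factors $x_3$ gives $3c_0$.
  Every other such term is divisible by $x_{18}$, $x_{13}$ or $x_{11}y$, and
  is killed by $D$.
  Hence
  \begin{equation}
    \label{eq:first}
    Sq^4D(a) = \bar x_{16}a + D(c_0).
  \end{equation}

  Next split $b_0$ into its $m-4$ generators, and put
  \begin{equation*}
    v = \bar x_{12}b_0 + \mu(x_3^{\otimes 4} \otimes b_0) \in K.
  \end{equation*}
  We apply the Milnor operation $\theta = Sq(0,0,2)$.
  Its coproduct is $\theta \otimes 1 + Q_2 \otimes Q_2 + 1 \otimes \theta$,
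  and
  \begin{equation*}
    \theta x_j = \tbinom j2 x_{j+14}, \qquad Q_2x_j = jx_{j+7}.
  \end{equation*}
  In particular $\theta(\bar x_{12}b_0) = \bar x_{12}\,\theta b_0$.

  Consider first the terms of $\theta(x_3^{\otimes 4} \otimes b_0)$ in which
  $\theta$ acts on one place.
  Since $j+14 \geq n$, they are evaluated by (\ref{eq:rel}).
  The first four places give four equal terms.
  Each other place gives a term which cancels the corresponding term of
  $\bar x_{12}\,\theta b_0$.

  In the remaining terms $Q_2$ acts on two places.
  As $x_{j+7}$ is a square, these terms have $\lambda > m$, so their order
  is immaterial.
  Those involving the first four places cancel in groups of six or four.
  Thus $\theta v = D(c)$, where $c$ is the sum of the results of applying
  $Q_2$ to two factors of $b_0$.
  The pairs of factors $x_3$ contribute $3c_0$.
  Any other nonzero term contains $Q_2x_5 = x_{12}$ and has
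  $\lambda > \ell$, or has $\lambda = \ell$ and contains $x_{14}$ or
  $x_{18}$.
  Hence $\theta v = D(c_0)$.

  Together with (\ref{eq:first}) this gives
  $\bar x_{16}a = Sq^4D(a)+\theta v$, contrary to Lemma \ref{lem:top}.
  So $\cat G \geq \ell+2$.
\end{proof}

\section{Proof of Theorem \ref{thm:so}}

Fix $h \geq 1$.
Let $E$ be Morava $E$-theory of height $h$ over $\bar{\mathbb F}_2$, with
formal group law $F$.
It is a commutative ring spectrum in the structured sense \cite{gh}.
We use its periodicity to place Euler classes in degree $0$.
Let $R$ be the function spectrum $E^{(\mathbb CP^\infty)^h}$, so that
$\pi_0R = E_0[[y_1,\dots,y_h]]$.

By Drinfeld \cite[Proposition 4.3]{drinfeld}, the ring $\mathcal D$ of
level-2 structures on $F$ is a quotient of $\pi_0R$ with the following
properties.
It is a regular local ring with regular system of parameters
$y_1,\dots,y_h$, and over $\mathcal D$ the series $[2](x)$ is a unit times
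\begin{equation*}
  \prod_{\varepsilon \in \{0,1\}^h}
  \bigl(x - (\varepsilon_1y_1 +_F \cdots +_F \varepsilon_hy_h)\bigr).
\end{equation*}
In particular $[2](y_i) = 0$ in $\mathcal D$.
Comparing coefficients of $x$, we see that the initial form of $2$ in
${\rm gr}\,\mathcal D = \bar{\mathbb F}_2[y_1,\dots,y_h]$ is a nonzero
scalar multiple of
\begin{equation*}
  \Delta = \prod_{\varepsilon \neq 0}
  (\varepsilon_1y_1+\cdots+\varepsilon_hy_h).
\end{equation*}

\begin{lem}
  \label{lem:detect}
  If an element of $\pi_0R$ vanishes in $E^0((\mathbb RP^{2r+1})^h)$, then
  it vanishes in $\mathcal D/I$, where $I = (y_1^{r+1},\dots,y_h^{r+1})$.
\end{lem}
\begin{proof}
  Both $\pi_0R$ and $\mathcal D$ are regular local rings.
  So $\mathcal D/I$ is the quotient of $\pi_0R$ by a regular sequence.
  Let $L$ be the smash product over $R$ of the modules $R/z$, with $z$ in
  this sequence.
  Then $\pi_0L = \mathcal D/I$.
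  Since $R$ is even and each $z$ is a non-zero-divisor, each $R/z$ has a
  unital product over $R$ \cite[Proposition 3.1]{strickland}.
  Hence so does $L$.

  The space $(\mathbb RP^{2r+1})^h$ is equivalent to an iterated sphere
  bundle over $(\mathbb CP^\infty)^h$, with Euler classes $y_i^{r+1}$ and
  $[2](y_i)$.
  By the Gysin cofibre sequences, its function spectrum is the smash
  product over $R$ of the modules $R/e$, for these $2h$ classes $e$.
  Each $e$ vanishes in $\pi_0L$, so the unit $R \to L$ extends over $R/e$.
  Multiplying these extensions, we factor the unit through the function
  spectrum.
\end{proof}

Let $\alpha(a)$ denote the number of ones in the binary expansion of $a$.

\begin{prop}
  \label{prop:so}
  Let $h,a,d$ be positive integers, and put $v = h\alpha(a)-\alpha(ha)$.
  Suppose that $d \geq 2^{h-1}v$.
  Suppose also that $\sum\alpha(a_i) > h\alpha(a)$ for every
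  $(a_1,\dots,a_h) \neq (a,\dots,a)$ with $0 \leq a_i \leq a+d$ and
  $\sum a_i = ha$.
  Then $\cat(SO(n)) \geq 2ha$ for all $n \geq 2(a+d+1)$.
\end{prop}
\begin{proof}
  Put $r = a+d$, and let $\eta$ be the real line bundle associated with
  $Spin(n) \to SO(n)$.
  The standard map $\mathbb RP^{2r+1} \to SO(n)$, given by reflections, is
  nontrivial on $\pi_1$.
  Multiplying $h$ copies of it, we get a map
  $(\mathbb RP^{2r+1})^h \to SO(n)$.
  It pulls $\eta$ back to the tensor product of the Hopf bundles.
  So it pulls the Euler class of $\eta \otimes \mathbb C$ back to
  $w = y_1 +_F \cdots +_F y_h$.

  If $\cat(SO(n)) < 2ha$, then $\eta$ is trivial on each member of a cover
  by $2ha$ open sets.
  The sum of $2ha$ copies of $\eta$ then has a nowhere vanishing section.
  By Lemma \ref{lem:detect}, it follows that $w^{ha} \in I$.

  Now $w = \sum u_iy_i$ with units $u_i$ congruent to $1$ modulo the maximal
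  ideal, whence
  \begin{equation*}
    w^{ha} \equiv \sum_{a_i \leq r} \frac{(ha)!}{a_1!\cdots a_h!}
    \prod_i (u_iy_i)^{a_i} \mod I.
  \end{equation*}
  The multinomial coefficient has 2-adic valuation
  $\sum\alpha(a_i)-\alpha(ha)$.
  By hypothesis the term with all $a_i = a$ is the unique one of least
  order in $\mathcal D$.
  Thus the initial form of the sum is a nonzero scalar multiple of
  $\Delta^v(y_1\cdots y_h)^a$.
  Its lexicographically leading monomial is $\prod_i y_i^{a+2^{h-i}v}$, in
  which all exponents are at most $r$.
  But the $y_i^{r+1}$ form a regular sequence in ${\rm gr}\,\mathcal D$, so
  they generate the ideal of initial forms of $I$.
  Hence $w^{ha} \notin I$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:so}]
  For large $n$ put
  \begin{equation*}
    l = \lceil \log_2 n \rceil, \qquad
    h = \lfloor \log_2 n - 5\log_2 l \rfloor, \qquad d = 2^{h-1}hl.
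  \end{equation*}
  Let $2^t$ be the least power of $2$ greater than $4hd$.
  Let $a$ be the largest multiple of $2^t$ with $2(a+d+1) \leq n$.
  Then $d \leq n/l^3$ and $2^t \leq 8n/l^2$, so $2a = n-O(n/l^2)$.
  Also $v \leq hl$, so $d \geq 2^{h-1}v$.

  Consider a tuple as in Proposition \ref{prop:so}, and write
  $a_i = a+\delta_i$.
  Then $-hd \leq \delta_i \leq d$, and some $\delta_i$ is negative.
  If $\delta_i \geq 0$, then
  $\alpha(a_i) = \alpha(a)+\alpha(\delta_i) \geq \alpha(a)$.
  If $\delta_i < 0$, then $3\cdot 2^{t-2} < 2^t+\delta_i < 2^t$, and so
  \begin{equation*}
    \alpha(a_i) = \alpha(a-2^t)+\alpha(2^t+\delta_i)
    \geq (\alpha(a)-1)+2.
  \end{equation*}
  Thus the proposition applies, and
  \begin{equation*}
    \cat(SO(n)) \geq 2ha = n\log_2 n - O(n\log\log n).
  \end{equation*}

  Finally take $h = 10$, $a = 2^{15}$ and $d = 2^{12}$.
  Then $v = 8$ and $d = 2^{h-1}v$.
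  For $a_i \leq a+d$ we have $a_i \leq 2^{15}\alpha(a_i)$, with equality only
  for $a_i = 0$ or $a$.
  This verifies the remaining hypothesis.
  Since $2(a+d+1) = 73730$, we obtain
  \begin{equation*}
    \cat(SO(73730)) \geq 655360 > 651265
    = \sum_{j=1}^{73729} 2^{\nu(j)}. \qedhere
  \end{equation*}
\end{proof}

\begin{thebibliography}{99}

\bibitem{bott}
R.~Bott, \emph{The space of loops on a Lie group},
Michigan Math. J. \textbf{5} (1958), 35--61.

\bibitem{cp}
M.~Clapp and D.~Puppe, \emph{Invariants of the Lusternik-Schnirelmann type
and the topology of critical sets},
Trans. Amer. Math. Soc. \textbf{298} (1986), 603--620.

\bibitem{davis1}
D.~M.~Davis, \emph{A strong non-immersion theorem for real projective
spaces}, Ann. of Math. \textbf{120} (1984), 517--528.

\bibitem{davis2}
D.~M.~Davis, \emph{Bounds for higher topological complexity of real
projective space implied by BP}, arXiv:1801.06006.

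\bibitem{drinfeld}
V.~G.~Drinfeld, \emph{Elliptic modules},
Math. USSR-Sb. \textbf{23} (1974), 561--592.

\bibitem{gh}
P.~G.~Goerss and M.~J.~Hopkins, \emph{Moduli spaces of commutative ring
spectra}, London Math. Soc. Lecture Note Ser. \textbf{315} (2004),
151--200.

\bibitem{hs}
M.~Hunziker and M.~R.~Sepanski, \emph{Distinguished orbits and the L-S
category of simply connected compact Lie groups}, arXiv:0901.2157.

\bibitem{ikt}
K.~Ishitoya, A.~Kono and H.~Toda, \emph{Hopf algebra structure of mod $2$
cohomology of simple Lie groups},
Publ. Res. Inst. Math. Sci. \textbf{12} (1976), 141--167.

\bibitem{iwase}
N.~Iwase, \emph{Lusternik-Schnirelmann theory to Topological Complexity
from $A_\infty$-view point}, arXiv:2208.07545.

\bibitem{ikm}
N.~Iwase, K.~Kikuchi and T.~Miyauchi, \emph{On Lusternik-Schnirelmann
category of $SO(10)$}, arXiv:0712.3637.

\bibitem{ik}
N.~Iwase and A.~Kono, \emph{Lusternik-Schnirelmann category of $Spin(9)$},
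Trans. Amer. Math. Soc. \textbf{359} (2007), 1517--1526.

\bibitem{imn1}
N.~Iwase, M.~Mimura and T.~Nishimoto, \emph{On the cellular decomposition
and the Lusternik-Schnirelmann category of $Spin(7)$},
Topology Appl. \textbf{133} (2003), 1--14.

\bibitem{imn2}
N.~Iwase, M.~Mimura and T.~Nishimoto, \emph{Lusternik-Schnirelmann category
of non-simply connected compact simple Lie groups},
Topology Appl. \textbf{150} (2005), 111--123.

\bibitem{js}
I.~M.~James and W.~Singhof, \emph{On the category of fibre bundles, Lie
groups, and Frobenius maps}, Contemp. Math. \textbf{227} (1999), 177--189.

\bibitem{porter}
G.~J.~Porter, \emph{The homotopy groups of wedges of suspensions},
Amer. J. Math. \textbf{88} (1966), 655--663.

\bibitem{sch}
P.~A.~Schweitzer, \emph{Secondary cohomology operations induced by the
diagonal mapping}, Topology \textbf{3} (1965), 337--355.

\bibitem{singhof}
W.~Singhof, \emph{On the Lusternik-Schnirelmann category of Lie groups},
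Math. Z. \textbf{145} (1975), 111--116.

\bibitem{smale}
S.~Smale, \emph{A Vietoris mapping theorem for homotopy},
Proc. Amer. Math. Soc. \textbf{8} (1957), 604--610.

\bibitem{st}
N.~E.~Steenrod and D.~B.~A.~Epstein, \emph{Cohomology operations},
Ann. of Math. Studies \textbf{50}, Princeton Univ. Press, 1962.

\bibitem{strickland}
N.~P.~Strickland, \emph{Products on $MU$-modules},
Trans. Amer. Math. Soc. \textbf{351} (1999), 2569--2606.

\end{thebibliography}

\end{document}
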